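\documentclass[fleqn,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\cov}{\mathbb{C}\mathrm{ov}}
\newcommand{\HH}{\mathcal{H}_\alpha}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the tail asymptotics for the supremum of a
stationary Gaussian process over a random interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered stationary Gaussian process and let $T\ge0$ be
independent of $X$. Arendarczyk and D\k{e}bicki found the exact asymptotics of
$\pr(\sup_{s\in[0,T]}X(s)>u)$, as $u\to\infty$, when $T$ is integrable, has a
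regularly varying tail, or has a slowly varying tail. We give a short proof of
all three results under the original assumptions. It assumes neither Pickands'
theorem nor the Gumbel limit law for the maximum; both are obtained on the way.
\end{abstract}

\section{Introduction}\label{s.intro}

Consider a centered stationary Gaussian process $\{X(t):t\ge0\}$ with covariance
function $r$, and write $M(t):=\sup_{s\in[0,t]}X(s)$. Suppose that
$r(t)=1-C|t|^\alpha+o(|t|^\alpha)$ at the origin and that $r<1$ elsewhere.
Pickands' theorem \cite{Pic69} states that, for fixed $t>0$ and $u\to\infty$,
\begin{equation}\label{pic}
  \pr(M(t)>u)\sim\frac{t}{m(u)},\qquad
  m(u):=\left[C^{1/\alpha}\HH u^{2/\alpha}\Psi(u)\right]^{-1},
\end{equation}
where $\HH$ is Pickands' constant and $\Psi$ is the standard normal tail.

Arendarczyk and D\k{e}bicki \cite{AD12} replaced $t$ by an independent random
time $T$. They treated integrable $T$ ({\bf D1}), regularly varying tails with
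parameter $\lambda\in(0,1)$ ({\bf D2}) and slowly varying tails ({\bf D3}). For
{\bf D1} they rerun the double sum method of \cite{Pit96}. For {\bf D2} and
{\bf D3} they use the limit law $\pr(M(xm(u))\le u)\to e^{-x}$. As in
\cite[Chapter 12]{LLR83}, its proof needs approximation on a $u$-dependent grid,
the normal comparison lemma, and an estimate of the sum which that lemma produces.
The integral over $T$ is then cut into pieces, separately in each case.

The results were extended to strongly dependent processes in \cite{TH13}, and to
sojourn times and $\lambda=1$ by D\k{e}bicki and Peng \cite{DP20}. The latter
paper has the shortest treatment of {\bf D1} that we know: dominated convergence,
with the fixed-interval asymptotics as input. We use that step too. For {\bf D2}
and {\bf D3} it relies on the limit law and on the splitting from \cite{AD12}.

The purpose of this note is a simpler proof, which includes proofs of these two
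inputs. It rests on two observations.

First, on a short interval the exponential moments of $M$ can be compared directly
with the expectation that defines $\HH$, and a monotonicity property of the density
of $M$ converts them into tail probabilities. This proves (\ref{pic}) without
Pickands' lemma, weak convergence or double sums on the scale $u^{-2/\alpha}$.

Second, adding one small normal variable to the whole process lets Slepian's
inequality decouple distant blocks in both directions, with a \emph{multiplicative}
error. This gives $\pr(M(t)>u)\sim1-e^{-t/m(u)}$ uniformly in all $t\ge1$, which
can be integrated against any law of $T$. Cases {\bf D2} and {\bf D3} are then one
application of Karamata's theorem.

Several ingredients are known. The monotonicity of the density goes back to
Ylvisaker \cite{Ylv68}; we use the form given in \cite{CCK15}. Lemma \ref{l.comp}
is a version of comparison results in \cite{Deb02} and \cite[Theorem 3.1]{DH20},
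and Vitale \cite{Vit96} used the same functional for upper bounds on Gaussian
tails. Adding a common normal variable is a classical device, see \cite{MY75}, and
so is combining the Bonferroni and Borell inequalities for separated blocks, see
\cite{Pit96}. Other proofs of (\ref{pic}) that avoid the classical double sum are
due to Berman \cite{Ber92} and to Albin and Choi \cite{AC10}. We have not seen
Lemma \ref{l.tail}, the resulting proof of (\ref{pic}), or the uniform estimate of
Lemma \ref{l.unif} elsewhere.

Section \ref{s.notation} lists the assumptions and the standard facts that we use.
The theorems are stated in Section \ref{s.results} and proved in Section
\ref{s.proofs}.

\section{Notation}\label{s.notation}

Throughout, $\{X(t):t\ge0\}$ is a centered stationary Gaussian process with a.s.\
continuous paths and $r(t):=\cov(X(s),X(s+t))$. The conditions on $r$ are:
\begin{itemize}
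\item[{\bf A1}] $r(t)=1-C|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, where
  $\alpha\in(0,2]$ and $C>0$;
\item[{\bf A2}] $r(t)<1$ for $t>0$;
\item[{\bf A3}] $r(t)\log t\to0$ as $t\to\infty$.
\end{itemize}
The random variable $T\ge0$ is independent of $X$. With $L$ slowly varying at
infinity, the three cases are:
\begin{itemize}
\item[{\bf D1}] $\E T<\infty$;
\item[{\bf D2}] $\pr(T>t)=L(t)t^{-\lambda}$, where $\lambda\in(0,1)$;
\item[{\bf D3}] $\pr(T>t)=L(t)$.
\end{itemize}

Put $p_u(t):=\pr(M(t)>u)$, so that $\pr(M(T)>u)=\E p_u(T)$. For a standard
fractional Brownian motion $B_\alpha$ with Hurst parameter $\alpha/2$, let
\[
  \HH(S):=\E\sup_{s\in[0,S]}e^{\sqrt2B_\alpha(s)-s^\alpha},\qquad
  \HH:=\lim_{S\to\infty}\frac{\HH(S)}{S}\in(0,\infty);
\]
see Remark \ref{r.H} for the existence and positivity of the limit. By $\NN$ we
denote a standard normal variable independent of everything else, with density
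$\varphi$ and distribution function $\Phi=1-\Psi$. Since $\Psi(u)\sim\varphi(u)/u$,
\begin{equation}\label{m}
  m(u)\sim\frac{\sqrt{2\pi}}{C^{1/\alpha}\HH}\,u^{\frac{\alpha-2}{\alpha}}e^{u^2/2},
  \qquad\text{and so}\qquad m\bigl(u+o(1/u)\bigr)\sim m(u).
\end{equation}

We quote three textbook results. In the first two, $U$ and $V$ are centered
Gaussian processes with continuous paths on a compact set.
\begin{itemize}
\item \emph{Slepian's inequality} \cite[Theorem 2.2.1]{AT07}. If $U$ and $V$ have
  the same variances and $\cov(U(s),U(s'))\ge\cov(V(s),V(s'))$ for all $s,s'$, then
  $\pr(\sup U>w)\le\pr(\sup V>w)$ for all $w$.
\item \emph{Borell's inequality} \cite[Theorem 2.1.1]{AT07}. The mean $\E\sup U$ is
  finite, and if $\var U(s)\le\sigma^2$ for all $s$, then
  $\pr(\sup U>\E\sup U+x)\le e^{-x^2/(2\sigma^2)}$ for $x>0$. In particular, the
  exponential moments used below are finite.
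\item \emph{Karamata's theorem} \cite[Corollary 8.1.7]{BGT87}. If
  $\pr(T>t)=L(t)t^{-\lambda}$ with $\lambda\in[0,1)$, then
  $1-\E e^{-T/x}\sim\Gamma(1-\lambda)\pr(T>x)$ as $x\to\infty$.
\end{itemize}

\section{Main results}\label{s.results}

The three theorems below are those of \cite{AD12}. The first needs no condition on
$r$ at infinity.

\begin{Theorem}\label{th.finite}
Assume {\bf A1--A2} and {\bf D1}. Then $m(u)\pr(M(T)>u)\to\E T$ as $u\to\infty$.
Thus, unless $T=0$ a.s.,
\[
  \pr(M(T)>u)\sim\E T\,C^{1/\alpha}\HH u^{2/\alpha}\Psi(u).
\]
\end{Theorem}

In the other two cases, times of order $m(u)$ matter and {\bf A3} is assumed.

\begin{Theorem}\label{th.reg}
Assume {\bf A1--A3} and {\bf D2}. Then, as $u\to\infty$,
\[
  \pr(M(T)>u)\sim\Gamma(1-\lambda)
  \frac{\HH^\lambda C^{\lambda/\alpha}}{(2\pi)^{\lambda/2}}\,
  L\bigl(u^{\frac{\alpha-2}{\alpha}}e^{u^2/2}\bigr)\,
  u^{\frac{\lambda(2-\alpha)}{\alpha}}e^{-\lambda u^2/2}.
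\]
\end{Theorem}

\begin{Theorem}\label{th.slow}
Assume {\bf A1--A3} and {\bf D3}. Then, as $u\to\infty$,
\[
  \pr(M(T)>u)\sim L\bigl(u^{\frac{\alpha-2}{\alpha}}e^{u^2/2}\bigr).
\]
\end{Theorem}

\begin{Rem}
The proof gives more. Under {\bf A1--A3}, for every $T$ with $\pr(T>0)>0$,
\begin{equation}\label{laplace}
  \pr(M(T)>u)\sim1-\E e^{-T/m(u)},\qquad u\to\infty.
\end{equation}
The three regimes are three behaviors of the Laplace transform of $T$ at zero.
\end{Rem}

\section{Proofs}\label{s.proofs}

We first prove five lemmas, assuming {\bf A1--A2} throughout. A reader who takes
(\ref{pic}) as known, as is done in \cite{AD12}, needs only the proofs of Lemmas
\ref{l.blocks} and \ref{l.unif}.

The first lemma recovers the tail of the supremum from its exponential moments.

\begin{Lemma}\label{l.tail}
Fix $\delta>0$ and let $h(v):=\E e^{vM(\delta)-v^2/2}$. Then, for $0\le a\le u$,
\[
  h(u-a)-e^{-a^2/2}h(u)\le\frac{p_u(\delta)}{\Psi(u)}\le\frac{h(u+a)}{\Phi(a)}.
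\]
\end{Lemma}

\begin{proof}
By monotone convergence we may replace $M(\delta)$ by $\max_i\xi_i$, where the
$\xi_i$ are the values of $X$ at finitely many distinct points. Let
$r_{ij}:=\E\xi_i\xi_j$. Ties have probability zero by {\bf A2}, and the vector
$(\xi_j-r_{ij}\xi_i)_j$ is independent of $\xi_i$. Splitting according to the index
at which the maximum is attained, we see that the maximum has density $G\varphi$,
where
\[
  G(x):=\sum_i\pr\bigl(\xi_j-r_{ij}\xi_i\le(1-r_{ij})x\ \text{ for all }j\bigr).
\]
The function $G$ is nondecreasing, because $r_{ij}\le1$. We have
\[
  \frac{p_u(\delta)}{\Psi(u)}=\E[G(\NN)\mid\NN>u],\qquad
  h(v)=\int_{\mathbb R}G(x)\varphi(x-v)\,dx.
\]
{\it Lower bound.} For $x\le u$ we have $G(x)\le G(u)$, and for $x>u$ we have
$\varphi(x-u+a)\le e^{-a^2/2}\varphi(x-u)$. Hence
$h(u-a)\le G(u)+e^{-a^2/2}h(u)$. Moreover $G(u)\le\E[G(\NN)\mid\NN>u]$.

\smallskip\noindent
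{\it Upper bound.} Let $v=u+a$. Two nondecreasing functions of one random variable
have nonnegative covariance. Applying this to $\NN$ conditioned on $\NN>u$, we get
\[
  h(v)\ge\E\bigl[G(\NN)e^{v\NN-v^2/2};\NN>u\bigr]
  \ge\E[G(\NN)\mid\NN>u]\;\E\bigl[e^{v\NN-v^2/2};\NN>u\bigr].
\]
The last factor equals $\Phi(a)$.
\end{proof}

The second lemma will compare $h$ with $\HH(\cdot)$.

\begin{Lemma}\label{l.comp}
Let $Z^0,Z^1$ be centered Gaussian processes with continuous paths on a compact
interval, such that $\var(Z^0(s)-Z^0(s'))\le\var(Z^1(s)-Z^1(s'))$ for all $s,s'$.
Then
\[
  \E\sup_se^{Z^0(s)-\var Z^0(s)/2}\le\E\sup_se^{Z^1(s)-\var Z^1(s)/2}.
\]
\end{Lemma}

\begin{proof}
It is enough to treat independent finite vectors $Z^0,Z^1$. Let
$D:=\cov Z^1-\cov Z^0$, so that $D_{ii}+D_{jj}-2D_{ij}\ge0$. For $b\ge1$, the
function $f(x):=(\sum_ie^{bx_i})^{1/b}$ satisfies $\partial_{ij}f\le0$ for $i\ne j$
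and $\sum_j\partial_{ij}f=\partial_if$. Put
$Z^\tau:=\sqrt{1-\tau}Z^0+\sqrt\tau Z^1$ and
$V^\tau_i:=Z^\tau_i-\var Z^\tau_i/2$. Gaussian integration by parts gives, for
$0<\tau<1$,
\begin{align*}
  \frac{d}{d\tau}\E f(V^\tau)
  &=\frac12\sum_{i,j}D_{ij}\E\partial_{ij}f(V^\tau)
    -\frac12\sum_iD_{ii}\E\partial_if(V^\tau)\\
  &=-\frac14\sum_{i\ne j}(D_{ii}+D_{jj}-2D_{ij})\E\partial_{ij}f(V^\tau)\ge0.
\end{align*}
So $\E f(V^0)\le\E f(V^1)$, and we let $b\to\infty$.
\end{proof}

\begin{Rem}\label{r.H}
The properties of $\HH$ need no further theory. By Lemma \ref{l.comp}, the
expectation defining $\HH(S)$ is unchanged when $[0,S]$ is shifted. So $\HH(\cdot)$
is nondecreasing and subadditive, and the limit exists and is finite. For
positivity, take expectations in
$\max_jy_j\ge\sum_jy_j-\sum_{i<j}\sqrt{y_iy_j}$ with
$y_j=e^{\sqrt2B_\alpha(jd)-(jd)^\alpha}$, $1\le j\le n$. This gives
$\HH(nd)\ge n(1-\sum_{k\ge1}e^{-(kd)^\alpha/4})\ge n/2$ for a large fixed $d$.
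\end{Rem}

The next inequality passes from an interval to a longer one. We use it twice.

\begin{Lemma}\label{l.blocks}
Let $\delta>0$, $n\in\{1,2,\dots\}$ and $u>\E M(\delta)$. If $\theta\in[0,1)$ and
$r\le\theta$ on $[\delta,n\delta]$, then
\[
  n\bigl[p_u(2\delta)-p_u(\delta)\bigr]
  -n^2\exp\left(-\frac{(u-\E M(\delta))^2}{1+\theta}\right)
  \le p_u(n\delta)\le np_u(\delta).
\]
\end{Lemma}

\begin{proof}
Let $I_j:=[(j-1)\delta,j\delta]$ and $A_j:=\{\sup_{I_j}X>u\}$. The upper bound is
the union bound. The events $A_j\setminus A_{j+1}$, $1\le j\le n$, have probability
$p_u(2\delta)-p_u(\delta)$ each, and consecutive ones are disjoint. By Bonferroni's
inequality, it remains to bound $\pr(A_i\cap A_j)$ for $i+2\le j\le n$. On this
event the field $X(s)+X(s')$, $(s,s')\in I_i\times I_j$, exceeds $2u$. Its variance
is at most $2+2\theta$ and its expected supremum is $2\E M(\delta)$, so Borell's
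inequality gives the exponential term.
\end{proof}

These three lemmas yield Pickands' theorem.

\begin{Lemma}\label{l.pic}
As $u\to\infty$, $m(u)p_u(t)\to t$ uniformly on compact subsets of $[0,\infty)$.
\end{Lemma}

\begin{proof}
Fix $\eps\in(0,1)$. By {\bf A1} there is $\delta_0>0$ such that
\[
  (1-\eps)^\alpha Cs^\alpha\le1-r(s)\le(1+\eps)^\alpha Cs^\alpha,
  \qquad0\le s\le\delta_0.
\]
Let $0<\delta\le\delta_0$, $v>0$ and $\kappa_\pm:=(1\pm\eps)(Cv^2)^{1/\alpha}$.
Lemma \ref{l.comp}, applied to $vX(s)$ and $\sqrt2B_\alpha(\kappa_\pm s)$ on
$[0,\delta]$, gives $\HH(\kappa_-\delta)\le h(v)\le\HH(\kappa_+\delta)$. Since
$\HH(S)\sim\HH S$, Lemma \ref{l.tail} with $a=\sqrt u$ shows that
\begin{equation}\label{short}
  (1-\eps)\delta\le\liminf_{u\to\infty}m(u)p_u(\delta)
  \le\limsup_{u\to\infty}m(u)p_u(\delta)\le(1+\eps)\delta.
\end{equation}
Given $t>0$, apply Lemma \ref{l.blocks} with a fixed $n$ such that
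$\delta:=t/n\le\delta_0/2$. A suitable $\theta<1$ exists by {\bf A2} and the
continuity of $r$, and the exponential term is $o(1/m(u))$ by (\ref{m}). By
(\ref{short}) for $\delta$ and $2\delta$, all limit points of $m(u)p_u(t)$ lie in
$[(1-3\eps)t,(1+\eps)t]$. Hence $m(u)p_u(t)\to t$. This also holds for $t=0$, since
$m(u)\Psi(u)\to0$. The convergence is locally uniform because $p_u(\cdot)$ is
monotone and the limit is continuous.
\end{proof}

The last lemma covers all lengths $t\ge1$ at once. The Gumbel limit law is the case
$t=xm(u)$.

\begin{Lemma}\label{l.unif}
Assume {\bf A1--A3}. Then $p_u(t)\sim1-e^{-t/m(u)}$ as $u\to\infty$, uniformly in
$t\ge1$.
\end{Lemma}

\begin{proof}
By {\bf A2} and {\bf A3}, $\theta:=\sup_{s\ge1}r(s)\in[0,1)$. Fix $\beta>0$ with
$\frac12+3\beta<\frac1{1+\theta}$.

\smallskip\noindent
{\it The range $1\le t\le e^{3\beta u^2}$.} Apply Lemma \ref{l.blocks} with
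$n=\lfloor t\rfloor$ and $\delta=t/n\in[1,2]$, and multiply by $m(u)/t$. The
exponential term contributes at most
$m(u)\exp\bigl(3\beta u^2-(u-\E M(2))^2/(1+\theta)\bigr)$, which tends to $0$. By
Lemma \ref{l.pic} we get
\begin{equation}\label{medium}
  p_u(t)\sim t/m(u)\quad\text{uniformly in }1\le t\le e^{3\beta u^2}.
\end{equation}
Since $e^{3\beta u^2}/m(u)\to0$, this proves the claim in this range.

\smallskip\noindent
{\it The range $t>e^{3\beta u^2}$.} Put $g:=\lfloor e^{\beta u^2}\rfloor$,
$\ell:=g^2-g$ and
\[
  J_k:=\bigcup_{j=0}^{k-1}[jg^2,jg^2+\ell],\qquad
  Q_k:=\pr\Bigl(\sup_{J_k}X>u\Bigr),\qquad
  \rho:=\sup_{s\ge g}|r(s)|.
\]
Thus $J_k$ consists of $k$ blocks of length $\ell$, separated by gaps of length
$g$, and $\rho=o(1/\log g)=o(u^{-2})$ by {\bf A3}. Let $Y$ be the process on $J_k$
that has the law of $X$ on each block and is independent on different blocks.

Let $(U,V)$ be either $(X,Y)$ or $(Y,X)$. On $J_k$, the process
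$\sqrt{1-\rho}\,U+\sqrt\rho\,\NN$ has unit variance, and its covariances are at
least those of $V$. Indeed, $(1-\rho)r+\rho\ge r$ within a block, while between
blocks $(1-\rho)r+\rho\ge0$ and $\rho\ge r$. Fix $K>0$. Using Slepian's inequality
and then keeping only the event $\{\NN\ge-K\}$, we get
\[
  \pr\Bigl(\sup_{J_k}V>w\Bigr)
  \ge\pr\Bigl(\sqrt{1-\rho}\,\sup_{J_k}U+\sqrt\rho\,\NN>w\Bigr)
  \ge\Phi(K)\,\pr\Bigl(\sup_{J_k}U>\frac{w+K\sqrt\rho}{\sqrt{1-\rho}}\Bigr).
\]
With $u_+:=(u+K\sqrt\rho)/\sqrt{1-\rho}$ and $u_-:=u\sqrt{1-\rho}-K\sqrt\rho$, the
two choices of $(U,V)$ give
\begin{equation}\label{slep}
  \Phi(K)\bigl[1-(1-p_{u_+}(\ell))^k\bigr]\le Q_k
  \le\frac{1-(1-p_{u_-}(\ell))^k}{\Phi(K)}.
\end{equation}
Now $u_\pm=u+o(1/u)$, so (\ref{medium}) and (\ref{m}) yield
$-\log(1-p_{u_\pm}(\ell))\sim\ell/m(u)$. By concavity,
\begin{equation}\label{conc}
  \min(c,1)\le\frac{1-e^{-cx}}{1-e^{-x}}\le\max(c,1),\qquad c,x>0.
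\end{equation}
Hence $1-(1-p_{u_\pm}(\ell))^k\sim1-e^{-k\ell/m(u)}$ uniformly in $k$. Since $K$ in
(\ref{slep}) is arbitrary,
\begin{equation}\label{Q}
  Q_k\sim1-e^{-k\ell/m(u)}\quad\text{uniformly in }k\ge1.
\end{equation}

It remains to fill the gaps. With $k:=\lfloor t/g^2\rfloor\ge g$, we claim that
\[
  Q_k\le p_u(t)\le\frac{g}{g-1}\,Q_{k+2}.
\]
The first inequality holds because $J_k\subset[0,t]$. For the second, note that for
each $s\in[0,t]$ at most one of the points $s+ig$, $0\le i<g$, lies outside
$J_{k+2}$. So if $M(t)>u$, then at least $g-1$ of the $g$ events
\[
  \{X(s)>u\text{ for some }s\ge0\text{ with }s+ig\in J_{k+2}\},\qquad0\le i<g,
\]
occur. By stationarity each has probability at most $Q_{k+2}$, which proves the
claim. Finally, $k\ell\sim(k+2)\ell\sim t$ uniformly in the present range, so
(\ref{Q}) and (\ref{conc}) finish the proof.
\end{proof}

\begin{Rem}
Slepian's inequality is also used for one bound in \cite[Lemma 4.3]{AD12}, where
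$X$ is compared directly with independent blocks. That comparison requires
$r\ge0$, which {\bf A1--A3} do not imply. The term $\sqrt\rho\,\NN$ above makes the
sign of $r$ irrelevant.
\end{Rem}

\subsection{Proof of Theorem \ref{th.finite}}

By the union bound and Lemma \ref{l.pic},
$m(u)p_u(t)\le(t+1)m(u)p_u(1)\le2(t+1)$ for all $t\ge0$, once $u$ is large. Lemma
\ref{l.pic} and dominated convergence give $m(u)\E p_u(T)\to\E T$. \qed

\subsection{Proof of Theorem \ref{th.reg}}

We first prove (\ref{laplace}) for any $T$ with $\pr(T>0)>0$. Apply Lemma
\ref{l.unif} on $\{T\ge1\}$. On $\{T<1\}$, both $m(u)p_u(T)$ and
$m(u)(1-e^{-T/m(u)})$ tend uniformly to $T$, the former by Lemma \ref{l.pic}. Hence
\[
  \E p_u(T)=(1+o(1))\,\E\bigl(1-e^{-T/m(u)}\bigr)+o(1/m(u)).
\]
The last term is negligible, since
$\liminf_{u\to\infty}m(u)\E(1-e^{-T/m(u)})\ge\E T>0$ by Fatou's lemma. This proves
(\ref{laplace}).

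If $\pr(T>t)=L(t)t^{-\lambda}$ with $\lambda\in[0,1)$, then (\ref{laplace}) and
Karamata's theorem give
\begin{equation}\label{final}
  \pr(M(T)>u)\sim\Gamma(1-\lambda)L(m(u))\,m(u)^{-\lambda}.
\end{equation}
By (\ref{m}) and slow variation,
$L(m(u))\sim L(u^{(\alpha-2)/\alpha}e^{u^2/2})$. Inserting (\ref{m}) into
$m(u)^{-\lambda}$ gives the stated formula. \qed

\subsection{Proof of Theorem \ref{th.slow}}

This is (\ref{final}) with $\lambda=0$, together with the same asymptotics of
$L(m(u))$. \qed

\end{document}
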